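\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\sm}{\setminus}

\title{Rota's conjecture for arithmetic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

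\begin{document}
\maketitle

\begin{abstract}
We prove that for every $\Delta$ there are only finitely many minor-minimal non-representable arithmetic matroids with multiplicities at most $\Delta$. This is the arithmetic counterpart of Rota's conjecture. For each bound on the multiplicities, it answers Lenz's question whether representable arithmetic matroids can be characterised. The case $\Delta=1$ is Tutte's theorem on regular matroids. We prove the same result for matroids over $\Z$. The main tool is an analogue of the vital linkage theorem for integer matrices with small subdeterminants.
\end{abstract}

\section{Introduction}

\begin{Theorem}\label{T:intro}
For every integer $\Delta\ge1$ there is an integer $f(\Delta)$ with the following property. An arithmetic matroid whose multiplicities are at most $\Delta$ is representable if and only if all its minors with at most $f(\Delta)$ elements are representable.
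\end{Theorem}

A list $(g_e)_{e\in E}$ in a finitely generated abelian group $G$ attaches two numbers to a set $X\subseteq E$. These are the rank $\rk(X)$ of the subgroup $\langle X\rangle$ that it generates, and the multiplicity
\[
m(X)=|\tors(G/\langle X\rangle)|.
\]
For a list of characters of a torus, $m(X)$ counts the components of an intersection in the corresponding toric arrangement. Arithmetic matroids $(E,\rk,m)$ axiomatise these data \cite{BM,DM}, and those that come from a list are called \emph{representable}.

Lenz \cite[Section~10]{Le} proposed a structural theory of arithmetic matroids and asked whether the representable multiplicity functions can be characterised \cite[Question~10.1]{Le}. One model for an answer is Rota's conjecture, which says that representability over a finite field is decided by finitely many excluded minors. Theorem~\ref{T:intro} gives an answer of this kind, with $\Delta$ in the role of the order of the field. It makes no assumption on the underlying matroid or on torsion. The dependence on $\Delta$ cannot be removed, even in rank one (Example~\ref{E:rankone}).

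If $m\equiv1$, then representability means that the matroid is regular, and the excluded minors are $U_{2,4}$, $F_7$ and $F_7^*$ by Tutte's theorem \cite{Tu}. To our knowledge, finiteness was open for every $\Delta\ge2$. Lenz derived necessary conditions from the Grassmann--Pl\"ucker relations. Pagaria \cite{Pa} proved that orientability and the strong gcd property together imply representability. This settles the case $m(\emptyset)=m(E)=1$, which is not closed under minors. Pagaria--Paolini \cite{PP} gave an algorithm that lists all representations when $m(\emptyset)=1$. These results do not bound the size of an obstruction.

A proof of Rota's conjecture for finite fields was announced by Geelen--Gerards--Whittle \cite{GGW14}. We use neither that result nor the structure theory behind it. Our problem does not live over one finite field, since it couples a rational matrix with groups such as $\Z/4$ or $\Z/6$. We do use their published grid theorem \cite{GGW07}, and we borrow the general plan of \cite{GGK,GGW14}: build an almost correct representation of an excluded minor and study where it fails. The treatment of bounded branch-width follows the idea of Geelen--Whittle \cite{GW}.

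The proof has three parts. First, the basis multiplicities determine a rational matrix $A$, and a representation is the same as a factorisation of $A$ modulo $1$ through a finite abelian group. Second, in an excluded minor of large branch-width, the factorisations of many single-element minors can be merged into one. Third, two factorisations cannot disagree on just one set unless the path-width is bounded. This last part rests on Theorem~\ref{T:link}, an analogue of the vital linkage theorem of Robertson--Seymour \cite{RS}. Its proof uses chain partitions in the spirit of Atminas \cite{At} and the chain circuits of Alecu--Lozin \cite{AL}. As in the argument of Kawarabayashi--Wollan \cite{KW} for graphs, it distinguishes a case with crossings from a case that resembles a surface.

\subsection*{Organisation of this article}
Section~\ref{S:results} contains the results and two examples. Section~\ref{S:background} collects the theorems that we quote. The proofs occupy Sections~\ref{S:labellings} to~\ref{S:link}, and Section~\ref{S:questions} lists open problems.

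\section{Main results}\label{S:results}

\subsection{Excluded minors}
An \emph{excluded minor} is a non-representable arithmetic matroid whose proper minors are all representable. Theorem~\ref{T:intro} is equivalent to the following statement.

\begin{Theorem}[arithmetic matroids]\label{T:arith}
For every $\Delta$ there are, up to isomorphism, finitely many excluded minors with multiplicities at most $\Delta$.
\end{Theorem}

A matroid over $\Z$, in the sense of Fink--Moci \cite{FM}, assigns a finitely generated abelian group to each $X\subseteq E$. It is representable if these groups are isomorphic to the groups $G/\langle X\rangle$ of a list.

\begin{Theorem}[matroids over $\Z$]\label{T:overZ}
For every $\Delta$ there are, up to isomorphism and a common free summand, finitely many minor-minimal non-representable matroids over $\Z$ whose torsion groups have order at most $\Delta$.
\end{Theorem}

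Lenz also asked when the power $\Acal^k=(E,\rk,m^k)$ of a representable arithmetic matroid $\Acal$ is representable. Powers commute with minors, so Theorem~\ref{T:intro} makes this a local question.

\begin{Corollary}
If $\Acal$ has multiplicities at most $\Delta$, then $\Acal^k$ is representable if and only if $\mathcal B^k$ is representable for every minor $\mathcal B$ of $\Acal$ with at most $f(\Delta^k)$ elements.
\end{Corollary}

\subsection{Matrices with small subdeterminants}
Fix integers $\kappa,t\ge1$ and $N\ge2$, and put $\Lambda=\Z/N$.

\begin{Definition}
A \emph{bordered matrix} is an integer matrix $A$ with a vector $u_r\in\Lambda^{1\times t}$ for each row $r$ and a vector $v_c\in\Lambda^{t\times1}$ for each column $c$. It is \emph{tame} if every $n\times n$ subdeterminant of $A$, for $n\ge1$, has absolute value at most $(2n)^\kappa$. Finite sets $I$ of rows and $J$ of columns, not both empty, form a \emph{neutral pair} if there are matrices $X,Y$ over $\Lambda$ with
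\begin{equation}\label{e:neutral}
A[I,J]X+u_I=0,\qquad YA[I,J]+v_J=0,\qquad v_JX=0 .
\end{equation}
\end{Definition}

These equations imply that, for every corner $D$, row and column operations over $\Lambda$ give
\begin{equation}\label{e:split}
\begin{pmatrix}A[I,J]&u_I\\ v_J&D\end{pmatrix}\sim\begin{pmatrix}A[I,J]&0\\0&D\end{pmatrix}.
\end{equation}
One may think of a neutral pair as a rerouting that cannot be seen from the border.

\begin{Theorem}[linkage]\label{T:link}
Finite tame bordered matrices without a neutral pair have path-width bounded in terms of $\kappa$, $t$ and $N$.
\end{Theorem}

\subsection{Examples}

\begin{Example}\label{E:rankone}
Let $p$ be a prime. On $U_{1,p+1}$ put $m(X)=p$ for $|X|\le1$ and $m(X)=1$ otherwise. A representation would consist of $p+1$ elements $(\pm1,i)\in\Z\oplus\Z/p$, no two equal up to sign, which is impossible. A single-element deletion is represented by the $p$ elements $(1,i)$, and a single-element contraction by $p$ copies of $1\in\Z/p$. So this is an excluded minor, and $f(p)\ge p+1$.
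\end{Example}

\begin{Example}
Take a biased graph and its cycle matroid. Put $m(X)=p$ if $X$ is balanced and $m(X)=1$ otherwise. These data come from a list exactly when the bias comes from gains in $\Z/p$. For this special case the excluded biased graphs have been determined for $p=2$ and $p=3$; see \cite{BCFM}. Over infinite groups there are infinitely many \cite{DFP}.
\end{Example}

\subsection*{Where to find the proofs}
Sections~\ref{S:labellings} and~\ref{S:main} deduce Theorems~\ref{T:arith} and~\ref{T:overZ} from Theorem~\ref{T:link}. Sections~\ref{S:tame} and~\ref{S:link} prove Theorem~\ref{T:link} and do not depend on Sections~\ref{S:labellings} and~\ref{S:main}.

\section{Background}\label{S:background}

\subsection{Matroids and matrices}
We refer to \cite{Ox} for matroid theory. The connectivity function $\lambda(S)=\rk(S)+\rk(E\sm S)-\rk(E)$ is symmetric and submodular, and does not increase in minors. The \emph{path-width} is the least $k$ for which $E$ has an ordering with $\lambda\le k$ on all initial segments. It is unbounded on planar matroids. If $F$ is disjoint from $S_1\cup S_2$, then submodularity for the pairs $S_1,\,S_2\cup F$ and $E\sm(S_1\cup F),\,E\sm S_2$ gives a form of the Bixby--Coullard inequality:
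\begin{equation}\label{e:BC}
\lambda_M(S_1\cap S_2)+\lambda_M(S_1\cup S_2\cup F)\le\lambda_{M\sm F}(S_1)+\lambda_{M/F}(S_2)+|F|.
\end{equation}

Let $A$ be a rational matrix with row set $B$ and column set $C$. Its matroid is the matroid of $(\mathrm{Id}\mid A)$ on $E=B\sqcup C$, and
\[
\lambda(S)=\rank A[B\cap S,C\sm S]+\rank A[B\sm S,C\cap S].
\]
We abbreviate $A[B\cap Z,C\cap Z]$ to $A[Z]$. Expanding $\det(A+A')$ into products of complementary subdeterminants shows the following. If the $n\times n$ subdeterminants of $A$ are polynomially bounded in $n$, and $A'$ has bounded rank and bounded entries, then those of $A+A'$ are polynomially bounded too.

We use two classical theorems from \cite{Ox}. By \emph{Tutte's linking theorem}, if $S\subseteq S'$ and $\lambda(Z)\ge k$ whenever $S\subseteq Z\subseteq S'$, then some minor on $S\cup(E\sm S')$ has $\lambda(S)\ge k$. By \emph{Edmonds' intersection theorem}, the largest common independent set of two matroids on $E$ has size $\min_S(\rk_1(S)+\rk_2(E\sm S))$. We also need two deeper results.

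\begin{Theorem}[\cite{GGW07}]\label{T:grid}
Given a planar graph $H$ and a finite field, every matroid of sufficiently large branch-width that is representable over this field has an $M(H)$-minor.
\end{Theorem}

\begin{Theorem}[\cite{BL}, {\cite[Theorem~B]{BLZ}}]\label{T:found}
The rescaling classes of weak representations of a matroid $M$ over a pasture correspond to the morphisms from the foundation $F_M$ to that pasture. The foundation is the colimit of the foundations of a diagram of embedded minors of $M$, each with at most seven elements.
\end{Theorem}

\subsection{Arithmetic matroids}
Deletion restricts $m$, and contraction of $X$ replaces $m$ by $m(X\cup\cdot)$. On lists these operations are passing to a sublist and passing to $G/\langle X\rangle$. We may always assume that a list spans $G\otimes\Q$. Each multiplicity of a list divides the multiplicity of some basis, and the basis multiplicities are proportional to the absolute values of the determinants \cite{DM}. We will not need the axioms.

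To prove Theorems~\ref{T:arith} and~\ref{T:overZ} together, we define the \emph{weight} of a group as the order of its torsion subgroup in the first case, and as the isomorphism class of its torsion subgroup in the second. In both cases we are given a matroid and weights $\wt(X)$, of order $m(X)$, and we look for a list with this matroid and these weights.

\subsection{Combinatorial tools}
Besides Ramsey's theorem we use \emph{Higman's lemma} \cite{Hi}: in an infinite sequence of $k$-tuples of words over a finite alphabet, some tuple is componentwise a subsequence of a later one.

We also use the $\varepsilon$-net theorem \cite{HW}, combined with linear programming duality. Consider a family of non-empty subsets of a finite set, of VC-dimension at most $d$. Then either a set of size bounded in terms of $d$ and $\varepsilon$ meets all members, or there is a probability distribution on the members that covers each point with probability at most $\varepsilon$.

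\section{Representations as labelled matrices}\label{S:labellings}

In this section and the next, \emph{bounded} means bounded in terms of $\Delta$. We put $N=(\Delta+1)!$ and $\Lambda=\Z/N$. If $|\tors G|\le\Delta$, then $G\otimes\Lambda\cong\Lambda^{\rank G}\oplus\tors G$. So knowing $G\otimes\Lambda$ up to free summands is enough to know $\tors G$.

\subsection{Labellings}
Let $A$ be a rational matrix on $E=B\sqcup C$. A \emph{labelling} of $S\subseteq E$ consists of a finite abelian group $P$, a character $\chi_b\colon P\to\Q/\Z$ for each row $b\in S$, and an element $\tau_c\in P$ for each column $c\in S$, such that
\[
\chi_b(\tau_c)\equiv A_{bc}\pmod 1 .
\]
We allow only one group $P$ from each isomorphism class. For $Z\subseteq S$ with rows $I$ and columns $J$, put
\[
G_Z=\{(x,\pi)\in\Q^I\times P: x_b\equiv\chi_b(\pi)\text{ for }b\in I\}\,\big/\,\langle(A[I,c],\tau_c):c\in J\rangle .
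\]
Let $e_b$ be the unit vectors, and let $[\pi]$ be the element $(x,\pi)$ with $x\in[0,1)^I$. They generate $G_Z$, with defining relations
\begin{equation}\label{e:pres}
[\pi]+[\pi']-[\pi+\pi']=\sum_{b\in I}\delta(\chi_b,\pi,\pi')\,e_b,\qquad
\sum_{b\in I}\lfloor A_{bc}\rfloor e_b+[\tau_c]=0\quad(c\in J),
\end{equation}
where $\delta\in\{0,1\}$ is the carry.

\begin{Lemma}\label{L:lab}
\textup{(i)} Let a list have basis $B$ and satisfy $g_c=\sum_bA_{bc}g_b$ in $G\otimes\Q$. Then there is a labelling of $E$ with $G/\langle X\rangle\cong G_{X\sd B}$ for all $X$. Every labelling of $E$ arises from such a list.

\textup{(ii)} A labelling of $A$ is also a labelling of $A^T$ by the dual group $\widehat P$, and $|\tors G_Z|$ is the same for both.
\end{Lemma}

\begin{proof}
(i) Put $P=G/\langle B\rangle$. Coordinates with respect to $B$, taken modulo $1$, define the characters $\chi_b$. Coordinates and classes in $P$ identify $G$ with $\{(x,\pi)\in\Q^B\times P:x_b\equiv\chi_b(\pi)\}$, where $g_b=(e_b,0)$ and $g_c=(A[B,c],\tau_c)$. Conversely, these formulas define a list. Factoring out $g_b$ deletes the coordinate $b$.

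(ii) The character group of $G_Z$ is
\[
\{(y,\omega)\in\R^I\times\widehat P: yA[I,c]\equiv\omega(\tau_c)\text{ for }c\in J\}\,\big/\,\langle(e_b,\chi_b):b\in I\rangle .
\]
It has $|\tors G_Z|$ components. The map $(y,\omega)\mapsto(yA[I,J],\omega)$ has connected kernel, and its image is the torsion subgroup of the transposed group.
\end{proof}

\subsection{The rational part}
From now until the end of Section~\ref{S:main}, $\Acal$ is an excluded minor with multiplicities at most $\Delta$, underlying matroid $M$, and $|E|\ge8$. Our aim is to bound $|E|$.

The next lemma is known \cite{Le2,Pa}. We include the short proof.

\begin{Lemma}\label{L:signs}
If corresponding subdeterminants of two rational matrices have equal absolute values, then the matrices differ by signs of rows and columns.
\end{Lemma}

\begin{proof}
Make the matrices agree on a spanning forest of the bipartite graph of non-zero entries. If some entry still differs, choose one whose ends are closest in the graph of agreeing entries. It lies on a chordless cycle whose other entries agree. The subdeterminants of this cycle have absolute values $|a+b|$ and $|a-b|$ with $ab\ne0$, a contradiction.
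\end{proof}

Given a basis $B$ and a matrix $A$ for $M$, call a labelling of $S$ \emph{correct} if $G_Z$ has weight $\wt(Z\sd B)$ for all $Z\subseteq S$.

\begin{Lemma}\label{L:rational}
The matroid $M$ has a rational representation whose determinants have absolute values proportional to the basis multiplicities. For its matrix $A$ with respect to any basis $B$, every proper subset of $E$ has a correct labelling, and $E$ has none.
\end{Lemma}

\begin{proof}
The minors with four elements are representable. So $m$, restricted to bases, satisfies the three-term Pl\"ucker relations up to signs. It is therefore a weak representation over the pasture $\Q/\{\pm1\}$ and defines a morphism $\varphi\colon F_M\to\Q/\{\pm1\}$. On each embedded minor with at most seven elements, $\varphi$ lifts to $\Q$, because the minor is representable. These lifts are unique by Lemma~\ref{L:signs}, hence compatible. By Theorem~\ref{T:found}, $\varphi$ lifts to $\Q$. Rescaling the vectors gives the required representation.

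Let $S\subsetneq E$. Represent the minor obtained by contracting $B\sm S$ and deleting $C\sm S$. By Lemma~\ref{L:signs} its matrix is $A[S]$, after changing the signs of some $g_e$. Both remaining claims follow from Lemma~\ref{L:lab}.
\end{proof}

We fix this rational representation. The non-zero subdeterminants of $A$ have the form $\pm m(B')/m(B)$. Hence $A$ has boundedly many distinct entries, and $M$ is representable over $\F_p$ for every prime $p>\Delta$. We consider only labellings of $A$ with $|P|=m(B)$. For these, $|\tors G_Z|\le\Delta$ for all $Z$.

\subsection{Exchanging parts of a labelling}
Suppose that $E$ is coloured with boundedly many colours, and let $\Phi$ be a function of two colours. Call a pair $(S,S')$ of disjoint sets \emph{matched} if each entry of $A$ between some $e\in S$ and some $e'\in S'$ is the value of $\Phi$ at the colours of $e$ and $e'$.

\begin{Lemma}\label{L:types}
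The labelled sets $(S,\rho)$ can be divided into boundedly many \emph{types} such that the following holds. Let $(S,\rho)$ and $(\tilde S,\tilde\rho)$ have the same type, and let $(S,S')$ and $(\tilde S,S')$ be matched. If $\rho\cup\rho'$ is a correct labelling of $S\cup S'$, then $\tilde\rho\cup\rho'$ is a correct labelling of $\tilde S\cup S'$.
\end{Lemma}

\begin{proof}
\emph{States.} For a labelled set $Z$, let $\widehat G$ be the $\Lambda$-module generated by the $e_b$ for rows $b\in Z$, the $[\pi]$, and one symbol $s_\gamma$ for each colour. For each column $c\in Z$, of colour $\gamma_c$, impose the relation
\[
\sum_b\lfloor A_{bc}\rfloor e_b+\sum_\gamma\lfloor\Phi(\gamma_c,\gamma)\rfloor s_\gamma+[\tau_c]=0 .
\]
Mark the elements $[\pi]$ and $s_\gamma$. For each colour and character, also mark the sum of the $e_b$ with that colour and character. Let $(Z,Z')$ be matched. Then $G_{Z\cup Z'}\otimes\Lambda$ is obtained from $\widehat G$ by adding the generators $e_b$ of $Z'$, equating $s_\gamma$ with the sum of those of colour $\gamma$, and adding the rest of \eqref{e:pres}. The added relations involve $\widehat G$ only through marked elements, and they depend only on the labelled set $Z'$.

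Write $\widehat G$ as a sum of cyclic groups. Group together the coordinates that have the same order and agree on all marked elements. The vectors that are constant on each group of coordinates form a direct summand $H$ of bounded order, which contains all marked elements. If $\widehat G=H\oplus H'$, then $G_{Z\cup Z'}\otimes\Lambda\cong H'\oplus Q(Z')$, where $Q(Z')$ depends only on the marked group $H$ and the labelled set $Z'$. Thus
\[
(G_{Z\cup Z'}\otimes\Lambda)\oplus Q(\emptyset)\cong(G_Z\otimes\Lambda)\oplus Q(Z').
\]
Let the \emph{state} of $Z$ consist of $P$, the marked group $H$, the group $\tors G_Z$, and the set of pairs (colour, label) that occur in $Z$. Up to isomorphism there are boundedly many states. The state of $Z$ and the labelled set $Z'$ determine whether the two labellings combine to a labelling. If they do, these data also determine $\tors G_{Z\cup Z'}$, by cancellation.

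\emph{Classes.} Next we divide the sets $Z$ into boundedly many \emph{classes}, so that for matched $(Z,Z')$ the weight $\wt((Z\cup Z')\sd B)$ depends only on $Z'$ and the class of $Z$. Suppose that $A_{b_0c_0}\ne0$, and let $A^*$ be the matrix for the basis $B\sd\{b_0,c_0\}$. Choose correct labellings of $E\sm c_0$ for $A$ and for $A^*$. Every weight is computed by one of the two. Give $b_0$ and $c_0$ new colours, and refine the other colours by the entries in row $b_0$ and column $c_0$. By the pivot formula, the pair $(Z\sm\{b_0,c_0\},\,(Z'\cup b_0)\sm c_0)$ is then matched in both matrices, for suitable functions $\Phi$. Let the class of $Z$ consist of $Z\cap\{b_0,c_0\}$ and the two states of $Z\sm\{b_0,c_0\}$. If $A=0$, take any element $c_0$ and argue in the same way with the labellings of $E\sm c_0$ given by representations of $\Acal\sm c_0$ and $\Acal/c_0$.

\emph{Types.} Let the type of $(S,\rho)$ consist of its state and the set of pairs (class, state) of its subsets. In the situation of the lemma, $\tilde\rho\cup\rho'$ is a labelling. Each $\tilde Z\subseteq\tilde S$ has the same class and state as some $Z\subseteq S$. For $Z'\subseteq S'$, correctness at $Z\cup Z'$ then gives correctness at $\tilde Z\cup Z'$.
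\end{proof}

If $\lambda(S)$ is bounded in $A[S\cup S']$, we can colour each element by its entries towards the other side. This takes boundedly many colours, so the lemma applies with $\tilde S=S$.

\subsection{There are few correct labellings}

\begin{Lemma}\label{L:few}
There is a bounded $k$ with the following property. Let $E'\subsetneq E$, let $M'$ be the matroid of $A[E']$, and let $Y$ be contained both in a circuit and in a cocircuit of $M'$. Then there is $S\subseteq E'\sm Y$ with $\lambda_{M'}(S)\le k$ such that the correct labellings of $E'$ have at most $k$ restrictions to $E'\sm S$.
\end{Lemma}

\begin{proof}
We work in $M'$. Put $B'=B\cap E'$ and $r=|B'|$, and let $D\supseteq Y$ be a cocircuit. Call $z\in\Z^{E'}$ \emph{forced} if $\sum z_eg_e=0$ in the list of every correct labelling. For a prime $p\le\Delta$, let $\Theta$ be the space of vectors in $\F_p^{E'}$ that vanish on $B'$ and are orthogonal to all forced vectors.

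Let $V$ be the lattice generated by the columns $\bar g_e$ of $(\mathrm{Id}\mid A[E'])$. Let $\rk_p$ be their rank function in $V/pV$. The torsion of $V/\langle X\rangle$ has order at most $\Delta$, so $\rk-\Delta\le\rk_p\le\rk$. Let $\widehat{\rk}\ge\rk_p$ be the rank function of the vectors
\[
\hat g_e=(\bar g_e,\ \theta\mapsto\theta_e)\in V/pV\oplus\Theta^* .
\]
These vectors satisfy all forced relations.

Let $X$ be a basis of the hyperplane $E'\sm D$, and take the list of one correct labelling. Then $G/\langle X\rangle\cong\Z\oplus T$ with $T$ finite. An element of $D$ has an image $(n,\cdot)$ with $0<|n|\,|T|\le\Delta$, so there are at most $2\Delta$ such images. If $a,b\in D$ have the same image, then $g_a-g_b\in\langle X\rangle$, and $X\cup\{a,b\}$ has the same multiplicity as $X\cup b$. Hence $g_a\in\langle X\cup b\rangle$ for every correct labelling. The coefficients are determined over $\Q$, so this relation is forced. We conclude that $\widehat{\rk}(X\cup D)\le r+2\Delta$.

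Apply Edmonds' theorem on $E'\sm D$ to $\rk_p$ and to the contraction of $\widehat{\rk}$ by $D$. It gives a set $S_p\subseteq E'\sm D$ with
\[
\rk_p(S_p)+\widehat{\rk}(E'\sm S_p)\le r+2\Delta .
\]
Thus $\lambda_{M'}(S_p)\le4\Delta$. Let $d$ be the dimension of the space of all $\theta\in\Theta$ that vanish on $S_p$. These also vanish on $B'$, so
\[
\widehat{\rk}(E'\sm S_p)\ge d+\rk_p(B'\sm S_p)\ge d+r-\rk(S_p)-\Delta .
\]
Hence $d\le4\Delta$.

By Lemma~\ref{L:lab}(ii), the same argument applies to $A^T$ and a circuit containing $Y$. Let $S$ be the union of the sets obtained for all $p\le\Delta$ and both matrices. Then $\lambda_{M'}(S)$ is bounded.

Consider two correct labellings with the same group $P$ that agree on $S$. Extend $\tau-\tau'$ by zero on $B'$. It lies in the group of maps $E'\to P$ that vanish on $B'\cup S$ and annihilate all forced vectors. This group has exponent at most $\Delta$, and its $p$-torsion is bounded since $d\le4\Delta$. So it has bounded order. The same holds for $\chi-\chi'$. Thus each labelling of $S$ has boundedly many correct extensions. By Lemma~\ref{L:types}, labellings of $S$ of the same type have the same correct extensions, and there are boundedly many types.
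\end{proof}

\section{Proofs of the excluded minor theorems}\label{S:main}

\subsection{Lists that disagree on one set}

\begin{Proposition}\label{P:one}
There is a bounded $w$ with the following property. Suppose that two lists have the same rational dependencies and multiplicities at most $\Delta$, and that their weights differ on exactly one set. Then their matroid has path-width at most $w$.
\end{Proposition}

\begin{proof}
Let $X_0$ be the exceptional set. Extend a basis of $X_0$ to a basis $B$, and view both lists as labellings of one matrix $A$. For $Z_0=X_0\sd B$ we have $A[Z_0]=0$. If two rows or two columns of $Z_0$ had equal labels in both labellings, then omitting one would change neither torsion group, giving a second exceptional set. So $|Z_0|\le2\Delta^2$.

The subdeterminants of $A$ are at most $\Delta$ in absolute value. The matrix $A-\lfloor A\rfloor$ has at most $\Delta$ distinct columns, since column $c$ is determined by $\tau_c$. Hence $A'=\lfloor A\rfloor[E\sm Z_0]$ is tame, with bounded $\kappa$.

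For rows $I$ and columns $J$ of $A'$, the presentation \eqref{e:pres} of $G_{Z_0\cup I\cup J}$ has the shape on the left of \eqref{e:split}, with $A'$ in the upper left block. The corner has bounded size and presents $G_{Z_0}$. The border vector of a row or column does not depend on $I$ and $J$. Border $A'$ with the vectors of both labellings side by side, padded with zeros. If $(I,J)$ is neutral, then for both labellings
\[
G_{Z_0\cup I\cup J}\otimes\Lambda\cong(\operatorname{coker}A'[I,J]\otimes\Lambda)\oplus(G_{Z_0}\otimes\Lambda).
\]
This gives a second exceptional set. So there is no neutral pair, and Theorem~\ref{T:link} bounds the path-width of $A'$. The path-width of $A$ exceeds it by at most $2\Delta+2\Delta^2$.
\end{proof}

\subsection{The branch-width is bounded}

\begin{Proposition}\label{P:bw}
The matroid $M$ has bounded branch-width.
\end{Proposition}

\begin{proof}
Finitely many planar graphs with a common edge set are minors, on that set, of a single planar graph. To see this, subdivide each edge twice and keep its name for the middle third. Draw all the graphs with the named edges on the same disjoint segments, superimpose the drawings, and turn the crossings into vertices.

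Suppose that the branch-width is large. By Theorem~\ref{T:grid}, there are disjoint sets $F,Y\subseteq E$ of equal size, as large as we wish, such that every planar matroid on $F\cup Y$ is a minor of $M$. We apply this to matroids in which $F$ consists of loops or of coloops, $Y$ is a circuit or a cocircuit, or $F$ is matched with $Y$ in parallel pairs. This gives two properties, which persist when $F$ is made smaller.
\begin{itemize}
\item[(a)] $F$ is independent and coindependent.
\item[(b)] Let $F'\subseteq F$, and let $M'$ be $M\sm F'$ or $M/F'$. Then $Y$ lies in a circuit and in a cocircuit of $M'$, and $\lambda_{M'}(S)\ge|S\cap F|$ for all $S\subseteq E\sm(F'\cup Y)$.
\end{itemize}
Choose a basis $B_1$ disjoint from $F$ and a basis $B_2\supseteq F$, with matrices $A_1,A_2$ and column sets $C_1,C_2$. For $i=1,2$ and $g\in F$, let $\rho^i_g$ be a correct labelling of $E\sm g$ for $A_i$. Let $k$ be as in Lemma~\ref{L:few}.

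\smallskip\emph{Step 1: agreement on $F$.} Order $F$ and shrink it by Ramsey's theorem. We may assume that, for each $i$, all $\rho_g^i$ use the same group, and that the label $\rho_g^i(g')$ for $g'\in F\sm g$ depends only on whether $g'<g$. Suppose that the two values differ. Take $F'\subseteq F$ with $k+1$ elements and more than $k$ elements of $F$ between any two of them. By (b), the set $S$ that Lemma~\ref{L:few} gives for $E\sm F'$ contains at most $k$ elements of $F$. So the $k+1$ labellings $\rho_g^i$ with $g\in F'$ have distinct restrictions to $E\sm(F'\cup S)$, which is impossible.

Hence $\rho_g^i$ is constant on $F\sm g$, with a value independent of $g$. We give it this value at $g$ as well, although the result need not be a labelling of $E$.

\smallskip\emph{Step 2: agreement outside one separation.} Encode the possible labels by distinct rational numbers. For $F'\subseteq F$ and each $g\in F'$, append to $A_i$ one row listing the column labels of $\rho_g^i$, and one column listing its row labels. Call the sets of new rows and columns $\tau_{F'}$ and $\chi_{F'}$. Put
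\begin{align*}
f_i(S,F')&=\rank A_i[(B_i\cap S)\cup\tau_{F'},\,C_i\sm S]+\rank A_i[B_i\sm S,\,(C_i\cap S)\cup\chi_{F'}],\\
h_i(F')&=\min_{S\subseteq E\sm Y}f_i(S,F').
\end{align*}
Every matrix satisfies
\[
\rank[I\cup I',J\cap J']+\rank[I\cap I',J\cup J']\le\rank[I,J]+\rank[I',J'].
\]
So $f_i$ is submodular in the pair $(S,F')$. Hence $h_i$ is submodular. It is also non-decreasing, and $h_i(\emptyset)=0$.

For $F'\ne\emptyset$, let $S_1$ and $S_2$ be the sets that Lemma~\ref{L:few} gives for $M\sm F'$ and $M/F'$. By Step 1, $f_i(S_i,F')\le\lambda(S_i)+2k$. By (b), $\lambda(S_1\cup S_2\cup F')\ge|F'|$, so \eqref{e:BC} gives $\lambda(S_1\cap S_2)\le2k$. Replacing $S_2$ in \eqref{e:BC} by its complement in $E\sm F'$ gives $\lambda(S_1\sm S_2)+\lambda(S_2\sm S_1)\le|F'|+2k$. Therefore $\lambda(S_1)+\lambda(S_2)\le|F'|+6k$, and
\begin{equation}\label{e:h}
h_1(F')+h_2(F')\le|F'|+10k .
\end{equation}

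Let $F_0$ be maximal with $h_1(F_0)+h_2(F_0)\ge2|F_0|$. By \eqref{e:h}, $|F_0|\le10k$ and $h_i(F_0)\le20k$. Adding any other element of $F$ to $F_0$ leaves $h_1$ or $h_2$ unchanged. By submodularity there are an index $i$ and a set $F_1$, containing at least half of $F$, with $h_i(F_1)\le20k$. Fix this $i$, and let $S_0$ attain the minimum. Then $\lambda(S_0)\le20k$. The $\rho_g^i$ with $g\in F_1$ have boundedly many restrictions to $E\sm S_0$, because their label vectors there have bounded rank and boundedly many distinct entries. By (b), $|S_0\cap F|\le20k$.

\smallskip\emph{Step 3: a single labelling.} Fix a planar matroid $\Gamma$ with at least three elements and path-width greater than $w+1$. As $F$ is large, there is $F_2\subseteq F_1\sm S_0$ of size $|E(\Gamma)|$ such that the $\rho_g^i$ with $g\in F_2$ agree outside $S_0$ and have the same type on $S_0$. Let $\rho$ be one of them. By Lemma~\ref{L:types}, $\rho$ is a correct labelling of $E\sm g$ for every $g\in F_2$. Any two elements lie in one of these sets, so $\rho$ is a labelling of $E$.

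\smallskip\emph{Step 4: the contradiction.} Call $X\subseteq E$ \emph{wrong} if its weight in the list of $\rho$ is not $\wt(X)$. Wrong sets exist, and they all satisfy $F_2\subseteq X\sd B_i$. In particular they all agree on $F_2$. Choose $X_1\subseteq E\sm F_2$ with $(M/X_1)|F_2\cong\Gamma$. Choose a wrong set $X_0$ for which $W=F_2\cup(X_0\sd X_1)$ is as small as possible. Then no other wrong set agrees with $X_0$ outside $W$. The matroid $(M/(X_0\sm W))|W$ has $\Gamma$ as a minor.

Fix $g\in F_2$. By (a), some basis agrees with $X_0$ at $g$. Lemma~\ref{L:rational}, applied to this basis, represents the minor of $\Acal$ obtained by contracting $g$ if $g\in X_0$ and deleting it otherwise. This representation has the rational dependencies inherited from our fixed representation of $M$. In it, and in the list of $\rho$, pass to the minor on $W\sm g$ in which the other elements of $X_0$ are contracted and all remaining elements are deleted. The two resulting lists disagree on exactly one set, and their matroid has path-width greater than $w$. This contradicts Proposition~\ref{P:one}.
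\end{proof}

\subsection{The size is bounded}

\begin{proof}[Proof of Theorems~\ref{T:arith} and~\ref{T:overZ}]
Suppose that $E$ is large. By Proposition~\ref{P:bw}, a long path in a branch decomposition gives a long sequence $S_1\subsetneq\dots\subsetneq S_n$ on which $\lambda$ is bounded. We may assume that $\lambda(S_j)=l$ for all $j$, and that $\lambda(Z)\ge l$ whenever $S_1\subseteq Z\subseteq S_n$. Indeed, pass to a subsequence with constant value and cut it into many long segments. Either one segment has this property, or we obtain a long sequence with smaller values and repeat.

By Tutte's linking theorem, there is a basis $B$ such that $\lambda(S_1)=l$ already in $A[S_1\cup(E\sm S_n)]$. Choose a maximal non-singular submatrix in each of the two blocks that define this value. They remain maximal in the two blocks that define $\lambda_M(S_j)$, for every $j$. Colour each element by whether it is a row, and by its entries towards the chosen rows and columns. The Schur complements vanish, so all pairs $(S_j,E\sm S_j)$ are matched for one function $\Phi$.

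For some $i<j$, the labellings of $S_i$ and of $S_j$ realise the same set of types. Take a correct labelling of the proper subset $S_i\cup(E\sm S_j)$. Replace its part on $S_i$ by a labelling of $S_j$ of the same type. By Lemma~\ref{L:types} the result is a correct labelling of $E$, contradicting Lemma~\ref{L:rational}.
\end{proof}

\section{On tame matrices without neutral pairs}\label{S:tame}

In this section and the next, $\kappa$, $t$ and $N$ are fixed. Let $\Ccal$ be the class of all tame bordered matrices, finite or infinite, without a neutral pair. Membership depends only on finite submatrices, and there are finitely many members of each finite size. The class is closed under taking submatrices, and under repeating or negating a row or column together with its border vector. It is also closed under transposition, since the first two equations in \eqref{e:neutral} give $Yu_I=v_JX$.

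\subsection{Repeated blocks}

\begin{Lemma}\label{L:repeat}
Let $D,D^<,D^>$ be $s\times s$ matrices. Let $D_n$ have $n\times n$ blocks, with $D$ on the diagonal, $D^<$ above it and $D^>$ below it. Give every block the same border $u,v$. If $D_n\in\Ccal$ for all $n$, then $\det(D-D^<)$ and $\det(D-D^>)$ lie in $\{0,\pm1\}$, and at least one of them is $0$. In particular, $D\in\{D^<,D^>\}$ if $s=1$.
\end{Lemma}

\begin{proof}
Subtracting $D^<$ from all blocks is a perturbation of rank at most $s$. The result has determinant $\det(D-D^<)^n$, which must be polynomially bounded. The same holds for $D^>$. This proves the first claim.

Suppose that both determinants are $\pm1$. Over $\Lambda$, put $S_0=0$ and
\[
(D-D^<)S_k=(D-D^>)S_{k-1}-u .
\]
This recursion iterates a permutation of a finite set, so $S_n=0$ for all sufficiently divisible $n$. The blocks $X_k=S_k-S_{k-1}$ then solve the first equation of \eqref{e:neutral} for $D_n$. They solve the third because $\sum X_k=0$. The transposed argument solves the second. So $D_n\notin\Ccal$, a contradiction.
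\end{proof}

\subsection{Chains}

\begin{Lemma}\label{L:chains}
The rows and the columns of each $A\in\Ccal$ can be partitioned into boundedly many linearly ordered sets, called \emph{chains}, with the following properties. The border is constant on each chain. The block of a row chain and a column chain takes at most two values. Its rows are all non-decreasing or all non-increasing, and so are its columns.
\end{Lemma}

\begin{proof}
By compactness we may assume that $A$ is finite. By Ramsey's theorem and Lemma~\ref{L:repeat}, no large square submatrix takes some value exactly on its diagonal. Hence the level sets of the rows and columns have bounded VC-dimension.

We use the following consequence twice. Consider a family of \emph{tests}, each consisting of boundedly many rows and columns. Suppose that the elements which \emph{split} a test form a non-empty Boolean combination of level sets of its members. These sets also have bounded VC-dimension. By the $\varepsilon$-net theorem, either boundedly many elements split all tests, or independent sampling gives a long sequence of tests in which no member of one splits another.

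First let the tests be the pairs $(I,J)$ with $|I|,|J|\le3$ for which $A[I,J]$ takes at least three values, or equals $\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$ with $a\ne b$. Such a test is split by the columns that are not constant on $I$ and the rows that are not constant on $J$. In a long sequence as above, each off-diagonal block is constant. By Ramsey's theorem we may assume that the sequence has the form $D_n$, with a constant $\alpha$ above the diagonal and a constant $\beta$ below it. Lemma~\ref{L:repeat} with $s=1$ shows that all entries of $D$ lie in $\{\alpha,\beta\}$. So $D$ is of the second kind with $\{a,b\}=\{\alpha,\beta\}$, which the case $s=2$ excludes.

Hence boundedly many elements split all tests. Partition the rows and columns by their border vectors and their entries towards these elements. Now each block takes at most two values, and any two of its rows are comparable entrywise.

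Next fix a part $X$ of the rows, and let $Y_1,\dots,Y_l$ be the parts of the columns. For $\sigma\in\{\pm1\}^l$, a \emph{$\sigma$-conflict} consists of rows $r,r'\in X$ and columns $c\in Y_b$, $c'\in Y_{b'}$ with
\[
\sigma_b(A_{r'c}-A_{rc})>0>\sigma_{b'}(A_{r'c'}-A_{rc'}).
\]
Let a test consist of one $\sigma$-conflict for each $\sigma$. It is split by the columns that are not constant on its rows. Take a long sequence as above, made homogeneous by Ramsey's theorem. Each column $c$ of a test has a constant value $\alpha_c$ on the rows of earlier tests and a constant value $\beta_c$ on those of later tests. On its own test it is not constant, so by Lemma~\ref{L:repeat} its values there are $\alpha_c$ and $\beta_c\ne\alpha_c$. By comparability, $\beta_c-\alpha_c$ has the same sign $\sigma_b$ for all these columns in $Y_b$. The conflict for this $\sigma$ is a block $D$ for which $D-D^<$ and $D-D^>$ are both non-singular, contrary to Lemma~\ref{L:repeat}.

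So $X$ splits into boundedly many sets, each free of $\sigma$-conflicts for some $\sigma$. Such a set can be ordered so that all columns are monotone in the direction given by $\sigma$. We treat the columns in the same way.
\end{proof}

\subsection{Germs}
Fix chains for an infinite $A\in\Ccal$. A \emph{germ} $p$ is a non-empty initial segment, without a last element, of a chain or of a reversed chain. Its \emph{tails} are the sets $\{x\in p:x\ge x_0\}$ with $x_0\in p$. Distinct germs have disjoint tails. For a row germ $p$ and a column germ $q$, monotonicity gives the limits
\begin{gather*}
A(p,c)=\lim_{r\in p}A_{rc},\qquad A(r,q)=\lim_{c\in q}A_{rc},\\
A^<(p,q)=\lim_{r\in p}A(r,q),\qquad A^>(p,q)=\lim_{c\in q}A(p,c).
\end{gather*}
Put $K=A^>-A^<$. The \emph{germ graph} joins $p$ and $q$ if $K(p,q)\ne0$. For $r$ in a tail of $p$, write $r\to c$ if $A_{rc}\ne A(p,c)$. For $c$ in a tail of $q$, write $c\to r$ if $A_{rc}\ne A(r,q)$. We will always work with disjoint tails, so the germ is clear.

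\begin{Lemma}\label{L:out}
A germ $p$ has at most one neighbour in each chain. For $x$ in a small tail of $p$, the out-neighbours of $x$ form a union of non-empty final segments, one in each neighbour of $p$. These segments shrink as $x$ advances, and they eventually lie in any prescribed tails.
\end{Lemma}

\begin{proof}
Let $p$ be a row germ and $Y$ a column chain. Say that the entries of the block can change along $p$ only from $a$ to $b$. Orient $Y$ so that in each row the entries $b$ come first. Then $q=\{c\in Y:A(p,c)=b\}$ is an initial segment. The sets $\{c\in Y:r\to c\}$ are final segments of $q$ that decrease with $r$ and have empty intersection. If they are eventually empty, then $p$ has no neighbour in $Y$. Otherwise $q$ is a germ, and it is the only neighbour in $Y$.
\end{proof}

\begin{Lemma}\label{L:germs}
\textup{(i)} Take a finite word whose letters are germs. The class $\Ccal$ contains the matrix with one row or column for each letter, whose entry is $A^<(p,q)$ if the letter $p$ precedes the letter $q$ and $A^>(p,q)$ otherwise. The matrix with $0$ and $K(p,q)$ in place of these two entries is totally unimodular.

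\textup{(ii)} Any finite set of germs has disjoint tails with the following properties. Every entry between the tails of $p$ and $q$ is $A^<(p,q)$ or $A^>(p,q)$. Two elements are joined by exactly one arc if their germs are adjacent, and by none otherwise. There is no directed cycle.
\end{Lemma}

\begin{proof}
Shrink the tails so that $A(r,q)=A^<(p,q)$ and $A(p,c)=A^>(p,q)$ on them. We can then choose elements, or finite blocks of elements, one after another, so that the entry between an earlier and a later choice is $A^<$ if the row came first and $A^>$ otherwise.

For (i), choose one element for each letter. Total unimodularity follows from Lemma~\ref{L:repeat}, applied to repetitions of subwords.

For (ii), suppose that all tails contain an entry different from $A^<$ and $A^>$. Choosing such entries successively contradicts Lemma~\ref{L:repeat}. This gives the first two properties. A shortest directed cycle then has no chord. So it has length four or meets each tail at most once, and in particular its length is bounded. For its matrix $D$, both $D-A^<$ and $D-A^>$ have exactly one non-zero entry in each row and column. If all tails contained such a cycle, successive choices of cycles with the same pattern would again contradict Lemma~\ref{L:repeat}.
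\end{proof}

\begin{Lemma}\label{L:ray}
If the finite members of $\Ccal$ have unbounded path-width, then the germ graph of some member of $\Ccal$ contains an infinite induced path.
\end{Lemma}

\begin{proof}
In a finite matrix, let the \emph{spread} of a set be the least $k$ such that some superset has an ordering with $\lambda\le k$ on all initial segments. Here $\lambda$ refers to the whole matrix. Spread is subadditive, it is at most one on singletons, and on the ground set it is the path-width. So there are $A_n\in\Ccal$ in which one chain contains $n$ consecutive disjoint intervals of spread at least $n$.

Let $A\in\Ccal$ be a non-principal ultraproduct of the $A_n$, with the induced chains. The first, second, third and further intervals give intervals $I_1<I_2<\cdots$ of $A$. They generate a germ $p$. The germ graph is locally finite, so it suffices to show that the component of $p$ is infinite. Suppose that it has $s$ germs, and take tails for them as in Lemma~\ref{L:germs}(ii).

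In $A$, each level set of a row or column within a chain has endpoints. So the segments in Lemma~\ref{L:out} are tails. Start with much smaller tails, and let $S$ be the set of elements reachable from them. Suppose that a walk visits the same germ at $x$ and afterwards at $x'$. If $x'\le x$, then the predecessor of $x'$ points to $x$, and we have a directed cycle. So $x'>x$, and the walk can be shortened. Hence $S$ is reached in fewer than $s$ steps. It is a union of tails, and these can be made as small as we like. Outside $S$, each row or column of $S$ equals the limit along its germ, so $\lambda(S)\le s$.

Choose $I_j\subseteq S$ and a second such set $S'\subseteq S$ disjoint from $I_j$. Then $S\sm S'$ contains $I_j$ and is a union of $s$ intervals with endpoints. It satisfies $\lambda(S\sm S')\le2s$ and has the properties in Lemma~\ref{L:germs}(ii). These are first-order statements, since shortest directed cycles have bounded length. So they hold in almost all $A_n$. There, order the corresponding set so that all arcs point forward. Entries within the set depend only on the two intervals and on the order. So every initial segment has $\lambda\le3s$, which contradicts the choice of the intervals.
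\end{proof}

\section{Proof of the linkage theorem}\label{S:link}

\subsection{A game on trees}
Take a finite induced subgraph of a germ graph in which the row germs are the vertices of a tree and the column germs are its edges. After changing signs, $K$ is an oriented incidence matrix of this tree.

A \emph{position} gives each vertex $p$ a \emph{mass} $x_p\in\Lambda^{1\times t}$ and a \emph{colour} $\pi_p\in\Lambda^{t\times1}$. A vertex of mass zero is a \emph{hole}, and any other vertex carries a \emph{pebble}. A \emph{move} either recolours a hole, or transfers mass along an edge whose ends have the same colour. Moves are reversible. They allow a pebble to slide into an adjacent hole, and adjacent pebbles of the same colour to merge.

\begin{Lemma}\label{L:game}
Let $\xi$ assign a vector in $\Lambda^{1\times t}$ to each edge, and let $\pi^<,\pi^>$ be colourings with
\[
v\xi=0,\qquad \pi^>A^>-\pi^<A^<=v .
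\]
Then no non-empty sequence of moves leads from $(u+A^<\xi,\pi^<)$ to $(u+A^>\xi,\pi^>)$.
\end{Lemma}

\begin{proof}
Given such a sequence, write down the vertex or edge of each move, and take the matrix of this word from Lemma~\ref{L:germs}(i). Let the rows of $X$ be the transferred masses. Let the columns of $Y$ be the differences between old and new colours. As $K$ is injective, the rows of $X$ that belong to an edge $q$ sum to $\xi_q$. Hence $v_JX=v\xi=0$. The columns of $Y$ that belong to a vertex $p$ sum to $\pi_p^<-\pi_p^>$.

At a letter $p$, the left side of the first equation in \eqref{e:neutral} is $(u+A^<\xi)_p$ plus the mass that $p$ has received so far. This is the current mass, which is zero. Moreover $v+(\pi^<-\pi^>)A^>=\pi^<K$. So at a letter $q$, the left side of the second equation is $(\pi K)_q$ for the current colouring $\pi$. This is zero as well. We have found a neutral pair, a contradiction.
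\end{proof}

A \emph{line} is a two-way infinite induced path. A \emph{spur} is an induced subgraph that consists of a line and a path of length two attached to one of its vertices.

\begin{Lemma}\label{L:spur}
A germ graph contains no spur.
\end{Lemma}

\begin{proof}
After transposing, we may assume that the vertex of degree three is a row germ $o$. The tree is then an infinite path with one pendant vertex at $o$. Choose $\pi$ with $\pi K=v$, and let $d=N^t$ be the number of colours.

By Ramsey's theorem, there are infinitely many incident pairs $(p_k,q_k)$ on the path, far apart, with the following properties. The $p_k$ have the same border vector $u_0$. The oriented edges $q_k$ have the same pair of end colours. Finally, $A^<(p_k,q_l)$ and $A^>(p_k,q_l)$ depend only on the sign of $k-l$. They have a common value $\alpha$ for $k<l$ and a common value $\beta$ for $k>l$. By Lemmas~\ref{L:germs}(i) and~\ref{L:repeat}, both values for $k=l$ lie in $\{\alpha,\beta\}$. So $\beta-\alpha=\pm1$.

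Put $\xi_{q_{d+2}}=-\xi_{q_0}=(\beta-\alpha)u_0$, and $\xi=0$ elsewhere. The masses $K\xi$ sum to zero on each colour, so $v\xi=\pi K\xi=0$. The positions $(u+A^<\xi,\pi)$ and $(u+A^>\xi,\pi)$ have the same total mass in each colour. Both have the $d+1$ holes $p_1,\dots,p_{d+1}$. Restrict to a finite subtree that contains all these vertices and edges and the pendant vertex, with $l\ge d$ path vertices on each side of $o$. By Lemma~\ref{L:game}, it suffices to connect the two positions by moves.

In either position, first empty the pendant vertex. The path now has $h\ge d$ holes and $n=2l+1-h$ pebbles. If $k\le l$ and $n-k\le l$, we can park the $k$th pebble in the pendant vertex and let the next one pass it. This swaps neighbouring pebbles for $\min(l,h,n-1)$ consecutive values of $k$. So some $\min(d+1,n)$ consecutive pebbles can be permuted at will. As long as two pebbles have the same colour, we can therefore merge two such pebbles. In the end there are at most $d$ pebbles, of distinct colours, and we can sort them. The result depends only on the total mass in each colour.
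\end{proof}

\subsection{Components that are covered by lines}

\begin{Lemma}\label{L:lines}
Suppose that every vertex of a component of a germ graph lies on a line. Then the component is a disjoint union of finite classes $T_a$, $a\in\Z$, such that two germs are adjacent exactly when their classes are consecutive. Germs in one class have the same row or column of $K$, up to sign.
\end{Lemma}

\begin{proof}
We first exclude two more induced subgraphs, using the total unimodularity in Lemma~\ref{L:germs}(i). It shows that the product of the entries of $K$ is $+1$ on each $4$-cycle and $-1$ on each induced $6$-cycle.

A \emph{domino} is a $6$-cycle with exactly one chord $pq$. Its $6$-cycle has product $+1$. Take the word that lists the other two columns, then $p$, then $q$, and then the other two rows. This erases the chord and gives determinant $\pm2$.

A \emph{bubble} is a $6$-cycle $p_1q_2p_2fp_3q_3$ with a pendant column $s$ at $p_1$ and a pendant row $p_4$ at $f$. Take the word
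\[
f\;s\;q_3\;p_1\;p_3\;q_2\;q_3\;p_1\;p_2\;f\;p_3\;p_4 .
\]
Subtract the first copies of the rows $p_1$ and $p_3$ from their second copies. Expand along the column $s$ and then along the first column $q_3$. What remains is the matrix of an $8$-cycle, with the six entries of the $6$-cycle and twice the entry $K(p_4,f)$. The product of these entries is $-1$, so the determinant is $\pm2$. Thus there are no dominoes and no bubbles.

Now take any line, with vertices named by the integers, and a vertex $w$ off the line.

(1) \emph{If $w$ has at least two neighbours on the line, they are exactly $a$ and $a+2$ for some $a$.} Let $a$ and $b$ be the first and last neighbour, and suppose that $b\ge a+4$. Replacing the vertices between $a$ and $b$ by $w$ gives a new line. If $w$ is not adjacent to $a+2$, then $a+1,a+2$ form a spur on it. If $w$ is adjacent to $a+2$, we get a domino for $b=a+4$, and the spur $a+2,a+3$ at $w$ for $b>a+4$.

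(2) \emph{If $a$ is the only neighbour of $w$ on the line, then each neighbour $w'$ of $w$ has a non-empty set of neighbours on the line, contained in $\{a-1,a+1\}$.} If the set is empty, then $w,w'$ form a spur. Otherwise suppose, by symmetry, that its last element is $b\ge a+3$. By (1), the only other possible element is $b-2$. For $b=a+3$ we get a bubble or a domino. For larger $b$, the vertices $a+1,a+2$ form a spur on the line $\dots,a,w,w',b,\dots$.

(3) \emph{No $w$ has exactly one neighbour $a$ on the line.} Otherwise let $(w_i)$ be a line through $w=w_0$. Apply (2) to $w_{-1}$ and $w_1$. If they have no common neighbour in $\{a-1,a+1\}$, we get a domino. So we may assume that both are adjacent to $a+1$. By (1), replacing $w_0$ by $a+1$ gives another line. If $a+1$ is the only neighbour of $a+2$ on that line, then by (2) the vertex $a+3$ is adjacent to $w_1$ or $w_{-1}$, which is false. So by (1) we may assume that $a+2$ is adjacent to $w_2$, and this is its only neighbour on $(w_i)$. But its neighbour $a+1$ is adjacent to $w_{-1}$, contrary to (2).

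Let $T_a$ be the set of common neighbours of $a-1$ and $a+1$. Each $w\in T_a$ can replace $a$ on the line. Applying (1) and (3) to the old and the new line shows that the neighbours of $w$ are exactly the vertices of $T_{a-1}\cup T_{a+1}$. The last claim follows from the sign rule for $4$-cycles.
\end{proof}

\subsection{The strip}
Suppose that Theorem~\ref{T:link} fails. Number the germs of the path in Lemma~\ref{L:ray} by $0,1,2,\dots$, with even numbers for the row germs. Let $L$ and $R$ be the restrictions of $A^<$ and $A^>$ to these germs. After changing signs, $R-L$ is the oriented incidence matrix of an infinite path.

The \emph{strip} is the matrix with a row $(i,s)$ for all even $i\ge0$ and even $s\in\Z$, and a column $(j,s')$ for all odd $j>0$ and odd $s'\in\Z$. Its entry is $L_{ij}$ if $s<s'$ and $R_{ij}$ otherwise. We call the first coordinate the \emph{strand} and the second the \emph{time}. By Lemma~\ref{L:germs}(i), the strip and $L$ lie in $\Ccal$.

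For $n\ge1$, consider the linearly ordered set of \emph{ends}
\[
\Omega_n=(L_0,L_2,\dots,L_{2n},R_{2n},\dots,R_2,R_0).
\]
Each end stands for a row of $L$ or $R$, restricted to the columns $j<2n$. Given a set $\Fcal$ of integer functions on the columns, call two ends \emph{related} if their sum or their difference is an integer combination of members of $\Fcal$. This is an equivalence relation.

\begin{Lemma}\label{L:strip}
There is a finite set $\Fcal$ with the following property. With a number of exceptions bounded independently of $n$, any two consecutive ends in $\Omega_n$ are related, in some order, to two other consecutive ends.
\end{Lemma}

\begin{proof}
Fix chains for $L$. In this proof, germs and $K$ refer to $L$, and a tail is a set of strands. The strip agrees with $L$ except between consecutive strands, so it has the same limits along germs. The proof of Lemma~\ref{L:germs}(ii) uses only these limits. Hence that statement holds for all elements of the strip in the strands of suitable tails.

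Each non-principal ultrafilter $\mathfrak p$ on the strands contains the tails of a unique germ $[\mathfrak p]$, and each germ arises in this way. We claim that the germs $[\mathfrak p+a]$ of the shifted ultrafilters, $a\in\Z$, form a line. Consecutive ones are adjacent, since two different entries occur between consecutive strands. Suppose that $[\mathfrak p]$ and $[\mathfrak p+a]$ are adjacent for some $a\ge3$. Choose strands $i,i+1,\dots,i+a$ in the corresponding tails. The arc between the strands $i$ and $i+a$ does not depend on times. The arcs along the path between them can be directed at will by the choice of times. This gives a directed cycle and proves the claim. So Lemma~\ref{L:lines} applies to every component.

Fix a class $T_0$ of row germs. Choose tails as in Lemma~\ref{L:germs}(ii) for all germs in $T_{-4},\dots,T_4$, and let $X_a$ be the union of the tails for $T_a$. Consider nine consecutive strands that lie in $X_{-4},\dots,X_4$, in increasing or decreasing order. We call the middle seven a \emph{rung}. Distinct rungs are disjoint, and no strand of one is consecutive to a strand of another. We make four observations.

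(1) \emph{For $|a|\le3$, all strands in sufficiently small tails of $T_a$ lie in rungs.} Otherwise the exceptions belong to an ultrafilter with germ in $T_a$. But its shifts form a line, and a line passes through the classes in order.

(2) \emph{Within a rung, either all arcs point forward in time or all point backward.} This is clear for two consecutive strands. If the direction changed at some strand, then two of its elements and one element from each neighbouring strand would form a directed $4$-cycle.

(3) \emph{The rungs are linearly ordered, so that arcs between different rungs point to the later one.} Arcs between different rungs do not depend on times. Inside a rung there is a directed path from any strand to any other. So a directed cycle of rungs, including one of length two, would give a directed cycle of elements.

(4) \emph{There is a rung $\mathfrak r_0$ such that all out-neighbours of rows in later rungs lie in rungs.} By (1) and Lemma~\ref{L:out}, this conclusion holds for rows in sufficiently small tails of $T_0$ and $T_{\pm2}$. Choose $\mathfrak r_0$ so that the out-neighbours of its columns in $X_{\pm1}$ lie in those tails. The rows of later rungs are among these out-neighbours. Note also that all strands in some tails of $T_0$ lie in rungs later than $\mathfrak r_0$.

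Take a row with germ $p$ in a rung later than $\mathfrak r_0$. It equals $L(p,\cdot)-K(p,q)$ on its out-neighbours with germ $q$, and it equals $L(p,\cdot)$ elsewhere. Its out-neighbours are the columns of adjacent classes in all later rungs, together with some columns of its own rung. By (2), one of the two ends of its strand, the \emph{early} one, points to both neighbouring strands. The other, the \emph{late} one, points to neither. The three early ends of a rung all belong to $L$ or all belong to $R$, and likewise the three late ends.

Now list in order the rungs later than $\mathfrak r_0$ that meet $[0,2n]$. At most one is not contained in $[0,2n]$. Let $\mathfrak r,\mathfrak r'$ be successive in this list and contained in $[0,2n]$. A late end of $\mathfrak r$ and the early end of $\mathfrak r'$ in the same class have the same out-neighbours among the columns $j<2n$. Their rows of $K$ agree up to sign. So they are related, once $\Fcal$ contains $L(p,\cdot)$ for all $p\in T_0\cup T_{\pm2}$. Thus the three consecutive late ends of $\mathfrak r$ are related to the three consecutive early ends of $\mathfrak r'$.

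This proves the assertion, with boundedly many exceptions, for consecutive ends one of which lies in certain tails of $T_0$. Every non-principal ultrafilter on the row strands contains such a set of tails for some class $T_0$. By compactness, finitely many of these sets cover all but finitely many row strands.
\end{proof}

\subsection{Comparing two parts of the strip}

\begin{proof}[Proof of Theorem~\ref{T:link}]
For $\xi\in\Lambda^n$, indexed by the columns $j<2n$, and $y\in\Lambda^t$, put
\[
x(L_i)=u_iy+(L\xi)_i,\qquad x(R_i)=-u_iy-(R\xi)_i,\qquad h=\bigl(y,\,v\xi,\,(\phi\,\xi)_{\phi\in\Fcal}\bigr).
\]
Let $O_n$ be the module of all these pairs $(x,h)$. It has $N^{n+t}$ elements, since $R-L$ is injective. Given a partition of $\Omega_n$, consider the elements of $O_n$ for which $x$ sums to zero on each block. Call the partition \emph{good} if their values $(y,v\xi)$ form exactly $\Lambda^t\times\{0\}$. The \emph{rainbow}, with blocks $\{L_i,R_i\}$, is good, because it forces $\xi=0$.

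\smallskip\emph{Step 1: no good non-crossing partition has a singleton block.} Given a good non-crossing partition, let $y$ run through the unit vectors. We obtain an $n\times t$ matrix $\xi$ with $v\xi=0$, and masses $x(\varepsilon)$ that sum to zero on each block. On $O_n$, the linear map $v\xi$ vanishes wherever all block sums do. The ring $\Lambda$ is self-injective, so $v\xi=-\sum_\varepsilon\pi(\varepsilon)x(\varepsilon)$ on $O_n$, for a colouring $\pi$ that is constant on blocks. Write $\pi_i^<=\pi(L_i)$ and $\pi_i^>=\pi(R_i)$. Setting $y=0$ gives $\pi^>R-\pi^<L=v$.

Take the free product of copies of $\Lambda^{1\times t}$, one for each colour. A non-crossing partition always has a block that is an interval. So by induction, the product of the coloured masses along $\Omega_n$ is trivial. This says that the positions $(u+L\xi,\pi^<)$ and $(u+R\xi,\pi^>)$ on the path spell the same group element. By sliding and merging, each can be moved to its reduced word. So the two positions are connected. A singleton block is a hole, which allows us to make the sequence of moves non-empty. This contradicts Lemma~\ref{L:game}.

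\smallskip\emph{Step 2: equations for $O_n$.} Here $O(1)$ means bounded independently of $n$. Related ends satisfy an equation
\begin{equation}\label{e:pair}
x(\varepsilon')=\pm x(\varepsilon)+\mu(h)
\end{equation}
with a linear form $\mu$. So an element of $O_n$ is determined by $h$ and one coordinate from each class of related ends. Hence there are at least $n-O(1)$ classes. There are $2n+2$ ends, and only $O(1)$ singleton classes by Lemma~\ref{L:strip}. Therefore all but $O(1)$ ends lie in classes of size exactly two. We call the two ends in such a class \emph{partners}.

Choose one equation \eqref{e:pair} for each pair of partners. These equations define a module with $N^{n+O(1)}$ elements, in which $O_n$ has bounded index. So $O_n$ is defined by them and a system of $O(1)$ further linear equations
\begin{equation}\label{e:extra}
\sum_{\varepsilon\in\Omega_n}\psi(\varepsilon)x(\varepsilon)=\nu(h).
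\end{equation}

Call two consecutive ends \emph{parallel} if their partners are two other consecutive ends. By Lemma~\ref{L:strip}, this holds with $O(1)$ exceptions. Cut $\Omega_n$ between all consecutive ends that are not parallel. The pieces are $O(1)$ single ends without a partner and $O(1)$ \emph{bands}. A band is a pair of disjoint intervals that are matched monotonically by the partner map.

\smallskip\emph{Step 3: Higman's lemma.} Read each band along its first interval as a word. The letter of a pair $\varepsilon,\varepsilon'$ records its equation \eqref{e:pair}, $\psi(\varepsilon)$ and $\psi(\varepsilon')$. The alphabet is finite. Decorate each letter with the number of earlier occurrences, modulo $N$, of every letter of the alphabet. Let the \emph{shape} of $n$ record the arrangement, pairing and orientation of the pieces, the map $\nu$, the values of $\psi$ at ends without a partner, and the letter counts of each band modulo $N$. There are finitely many shapes.

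By Higman's lemma, there are $n'<n$ of the same shape such that each decorated word of $n'$ is a subsequence of the corresponding word of $n$. This embeds $\Omega_{n'}$ in $\Omega_n$, preserving the order. The decorations ensure that in each maximal run of omitted letters, every letter occurs a multiple of $N$ times. At least one such run exists.

Partition $\Omega_n$ as follows. On $\Omega_{n'}$ use the rainbow. For each omitted run, make its ends $\varepsilon$ in the first interval singletons, and put their partners $\varepsilon'$ into one block. This partition is non-crossing. The singletons force $x(\varepsilon)=0$ and hence $x(\varepsilon')=\mu(h)$. As all letter counts are divisible by $N$, the sums $\sum x(\varepsilon')$ and $\sum\psi(\varepsilon')x(\varepsilon')$ over a run vanish for every $h$. So the new blocks impose no further condition and do not affect \eqref{e:extra}. What remains are the equations of $O_{n'}$ and its rainbow. The partition is therefore good, and it has a singleton block. This contradicts Step 1.
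\end{proof}

\section{Open problems}\label{S:questions}

Our proof uses compactness. It gives no explicit value of $f(\Delta)$, and it does not list the excluded minors.

\begin{Question}
What are the excluded minors for $\Delta=2$? How fast does $f$ grow?
\end{Question}

The multiplicities determine the rational matrix up to signs, and the proof relies on this. If they are forgotten, one obtains the $\Delta$-modular matroids studied in \cite{OW}, to which our argument does not apply directly.

\begin{Question}
Does the class of $\Delta$-modular matroids have finitely many excluded minors? Are the representable arithmetic matroids with multiplicities at most $\Delta$ well-quasi-ordered by minors?
\end{Question}

\end{document}
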